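\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\chD}{\check{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\tx}{\widetilde{\xi}}
\newcommand{\tf}{\widetilde{f}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{convention}[thm]{Convention}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newenvironment{claimproof}{\par\smallskip\noindent\textbf{Proof of Claim:}}{\hspace*{\fill}$\maltese$\par\medskip}

\begin{document}

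\title{Likely intersections from a single tangent space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eterovi\'c and Scanlon that persistently likely intersections with special varieties are dense, in their setting of definable complex quotient spaces. At a very general point of an incidence manifold, one use of the Ax-Schanuel condition and one use of persistent likelihood give two inequalities between subspaces of a tangent space. Their sum says that the intersection is transverse. No uniform Ax-Schanuel theorem, induction, or Hodge theory is needed.

We make explicit two hypotheses on which the original proof relies, one of which appears in the original abstract, and show by examples that neither can be removed from our statement.
\end{abstract}

\maketitle

\section{Introduction}

The intersection of two subvarieties of a complex space $S$ is called \emph{likely} when their dimensions add up to at least $\dim S$. According to the Zilber-Pink conjectures, a subvariety should have few unlikely intersections with special subvarieties. Eterovi\'c and Scanlon proved a theorem in the opposite direction \cite[Theorem 3.4]{ES}. Let $\pi:D\to S=\Gamma\backslash D$ be a quotient of a homogeneous space for a real algebraic group $G$, let $S'=\pi(D')$ be a special subvariety, and let $f:X^\an\to S$ be a definable holomorphic map from an algebraic variety. Roughly, if Ax-Schanuel holds and the intersection of $f(X)$ with $S'$ stays likely in every quotient of every finite cover of $S$, then each open piece of $f(X)$ meets $\pi(gD')$ for an open set of $g\in G$. The purpose of this note is to give a short proof of that theorem.

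The proof in \cite{ES}, which builds on work of Aslanyan and Kirby \cite{AK}, first makes Ax-Schanuel uniform by means of differential algebra, the Seidenberg embedding theorem and the compactness theorem. It then bounds the dimensions of all the intersections at once, by repeatedly applying the uniform statement, passing to finite covers and shrinking $X$. For period maps there are proofs by Khelifa and Urbanik \cite{KU} in the pure case and by Khelifa \cite{Kh} in the mixed case. These use Ax-Schanuel and the description of weakly special varieties by monodromy groups to find one intersection of the expected dimension. A second argument, going back to Baldi, Klingler and Ullmo \cite[Section 10]{BKU}, leads from such an intersection to density.

Our argument takes place in one tangent space. Lift a piece of $f(X)$ to a submanifold $Y\subseteq D$, and choose a very general \emph{pair} $(y,g)$ with $y\in Y\cap gD'$. Let $A$ and $L$ be the tangent spaces of $Y$ and $gD'$ in $T=T_yD$. By the constant rank theorem, $Y\cap gD'$ is smooth at $y$ with tangent space $A\cap L$. Let $N$ be the tangent space of a minimal weakly special variety containing this germ. Ax-Schanuel gives
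\begin{equation}\label{eq:AS}
\dim (A\cap N)+\dim (L\cap N)\ \geq\ \dim N+\dim (A\cap L),
\end{equation}
and persistent likelihood gives
\begin{equation}\label{eq:PL}
\dim A/(A\cap N)+\dim L/(L\cap N)\ \geq\ \dim T/N .
\end{equation}
Adding, we find that $A+L=T$. The intersection is transverse, so it survives when $g$ moves. We never replace $S$ by a cover, a quotient or a subvariety, and we do not use the axioms of \cite{ES} on fiber products, factorizations and smooth covers.

Several ingredients come from earlier work. The incidence manifold is used in \cite{ES} and is familiar from Kleiman's transversality theorem \cite{Kl}. Working at a very general point of $X$, taking a minimal weakly special variety, and adding a dimension count in a fiber to one in the base are ideas found in the work of Eterovi\'c and Zhao \cite{EZ} and in \cite{KU,Kh}. These are the closest precedents for our proof. Ax-Schanuel is applied to the fibers of a real analytic map in the study of the Betti map; see \cite{ACZ} and \cite[Section 9]{Gao}. What we add is the choice of a very general pair. It turns the dimension counts into linear algebra, removes the separate perturbation argument, and works in the abstract setting of \cite{ES}.

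The statement needs some care. Read word for word, \cite[Theorem 3.4]{ES} is false (Example~\ref{ex:generic}), because it omits the hypothesis, present in the abstract of \cite{ES}, that $f(X)$ lies in no proper weakly special subvariety.\footnote{All numbering in \cite{ES}, and all our comments on its wording, refer to the arXiv text.} We assume only that $f(X)$ lies in no proper special subvariety. We also read persistent likelihood one irreducible component at a time, which is how it is used in \cite[Claim 3.4.3]{ES}. For Shimura varieties and Mumford-Tate domains both conditions follow from the printed hypotheses, so in those cases we recover the printed theorem word for word.

Section~\ref{sec:spaces} recalls the definitions. Section~\ref{sec:density} contains the theorem and its whole proof. Section~\ref{sec:applications} compares our statement with the printed one, gives a version for arbitrary $X$, and presents the counterexamples.

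\section{Quotient spaces and weakly special varieties}
\label{sec:spaces}

We recall what we need from \cite[Section 2]{ES}. Definability refers to a fixed o-minimal expansion of the real field. Dimensions are complex, and $\dim\varnothing=-\infty$. The dimension of the image of an irreducible analytic space under a holomorphic map is the generic rank of the map. For definable images this is half the o-minimal dimension.

\begin{definition}
Let $\bG$ be a real algebraic group, let $G=\bG(\RR)^+$, and let $\bB\leq\bG_\CC$ be an algebraic subgroup. Suppose that the orbit $D=G/M$ of the base point of $\chD=\bG_\CC/\bB$ is open. Let $\Gamma\leq G$ be discrete, and let $\cF\subseteq D$ be a definable open set whose $\Gamma$-translates cover $D$, with $\gamma\cF\cap\cF\neq\varnothing$ for only finitely many $\gamma\in\Gamma$. The analytic space $S=\Gamma\backslash D$, with the definable structure given by $\cF$, is a \emph{definable complex quotient space}. We write $\pi:D\to S$ for the quotient map, and $G_i,D_i,\pi_i,\dots$ for the data of a space $S_i$.

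A \emph{morphism} $S_1\to S$ is a definable map induced by $z\mapsto a\overline{\varphi}(z)$. Here $\varphi:\bG_1\to\bG$ is a homomorphism with $\varphi(\bB_1)\leq\bB$, the map $\overline{\varphi}:\chD_1\to\chD$ is induced by $\varphi$, and $a\in G$ is such that $\psi=a\varphi a^{-1}$ sends $\Gamma_1$ into $\Gamma$.
\end{definition}

The conditions on $\cF$ make the action of $\Gamma$ properly discontinuous. We shall not need $M$ to be compact. Replacing $a$ by $\gamma a$ with $\gamma\in\Gamma$ gives countably many maps $D_1\to D$ inducing the same morphism, which we call its \emph{lifts}. Each lift extends to a regular map $\chD_1\to\chD$ and is equivariant for the corresponding $\psi:G_1\to G$.

Fix a category $\sS$ of such spaces and morphisms in which the one point space is terminal. From now on, all morphisms belong to $\sS$.

\begin{definition}
A \emph{special subvariety} of $S$ is the image of a finite morphism, that is, of a proper morphism with finite fibers. A \emph{family} is a pair of morphisms
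\[ S\xleftarrow{\ \zeta\ }S_1\xrightarrow{\ \xi\ }S_2 \]
with $\zeta$ finite and $\xi$ surjective. The sets $\zeta\xi^{-1}\{b\}$, for $b\in S_2$, are its \emph{members}. A \emph{weakly special subvariety} of $S$ is a member of some family.
\end{definition}

\begin{lem}\label{lem:lifts}
Let $(\zeta,\xi)$ be a family, with lifts $\tz$ and $\tx$. Then $\tx$ is a submersion, and $\tz$ is a covering map onto a closed complex submanifold of $D$. If $\zeta$ is surjective, this submanifold is $D$.
\end{lem}

\begin{proof}
By equivariance, any lift is a fiber bundle over an orbit of $G_1$. If the morphism is surjective, countably many translates of this orbit cover the target, so the orbit is open. Since $\zeta$ is finite, the fibers of $\tz$ are discrete. As $D$ is connected, it remains to see that $\tz(D_1)$ is closed. Given a compact $K\subseteq D$, choose a compact $K_1\subseteq D_1$ with $\pi_1(K_1)\supseteq\zeta^{-1}\pi(K)$. Then $K\cap\tz(D_1)$ is the union of the compact sets $K\cap\gamma\tz(K_1)$ with $\gamma\in\psi(\Gamma_1)$, and only finitely many of these are nonempty.
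\end{proof}

Thus a member $W$ of the family is a closed definable analytic subset of $S$ of pure dimension $\dim S_1-\dim S_2$. Being definable, it has finitely many irreducible components. It follows that weakly special subvarieties satisfy the descending chain condition.

Let $X$ be an irreducible quasi-projective complex variety and $f:X^\an\to S$ a definable holomorphic map. The definable Chow theorem \cite{PS} says that a closed definable analytic subset of $X^\an$ is algebraic. In particular, $f^{-1}(W)$ is algebraic. From \cite[Convention 3.1]{ES} we keep only well-parameterization and the Ax-Schanuel condition.

\begin{convention}\label{conv}
We assume the following.
\begin{itemize}
\item[(W)] There is a countable list of families such that every weakly special subvariety of $S$ is a member of one of them.
\item[(AS)] Let $W\subseteq S$ be weakly special, let $\Delta$ be the unit disc, and let $(u,\widetilde u):\Delta^k\to f^{-1}(W)\times D$ be holomorphic with $fu=\pi\widetilde u$. If $fu(\Delta^k)$ lies in no weakly special $W'\subsetneq W$, then
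\[ \trdeg_\CC\CC(u,\widetilde u)\geq\dim W+\rk(d\widetilde u). \]
\end{itemize}
\end{convention}

The transcendence degree is the dimension of the Zariski closure of the image of $(u,\widetilde u)$ in $X\times\chD$. We allow $k=0$, which amounts to taking constant maps.

\section{Transversality and density of special intersections}
\label{sec:density}

Let $S'=\pi(D')$ be a special subvariety of $S$, where the complex submanifold $D'\subseteq D$ is an orbit of $\bG'(\RR)^+$ for an algebraic subgroup $\bG'\leq\bG$. The orbit $\chD'$ of $\bG'(\CC)$ containing $D'$ is a smooth locally closed subvariety of $\chD$. Its tangent space at $d\in D'$ is the complex span of $T_dD'$, which is $T_dD'$ itself.

\begin{definition}\label{def:PL}
The intersection of $X$ with $S'$ is \emph{persistently likely} if
\[ \dim\xi(V)+\dim\xi(V')\geq\dim S_2 \]
for every family $(\zeta,\xi)$ with $\zeta$ surjective and all irreducible components $V$ of $X^\an\times_SS_1$ and $V'$ of $\zeta^{-1}(S')$. Here $\xi(V)$ denotes the image of $V$ in $S_2$.
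\end{definition}

\begin{thm}\label{thm:main}
Assume Convention~\ref{conv}. Suppose that $f(X)$ lies in no proper special subvariety of $S$, and that the intersection of $X$ with $S'$ is persistently likely. Then for every nonempty open $U\subseteq X(\CC)$ the set
\[ B=\{g\in G: f(U)\cap\pi(gD'\cap\cF)\neq\varnothing\} \]
has nonempty interior. Consequently, if $\pi(gD')$ is special for a dense set of $g\in G$, then the union of the sets $f^{-1}\pi(gD')$ over these $g$ is Euclidean dense in $X$.
\end{thm}

\begin{proof}
The second assertion follows from the first, since a dense subset of $G$ meets the interior of $B$. For the first, we begin by lifting a piece of $f(X)$ to $D$.

\begin{claim}\label{claim:local}
After shrinking $U$ to a connected open set of smooth points, we may write $f|_U=\pi\tf$, where $\tf:U\to Y$ is a submersion onto a complex submanifold $Y\subseteq\cF$ isomorphic to a polydisc. We may also arrange that $\tf$ has a holomorphic section $s$ whose image is open in a closed algebraic subset $X_0$ of $X$.
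\end{claim}

\begin{claimproof}
The analytic set $\{(x,z)\in U\times\cF: f(x)=\pi(z)\}$ maps onto $U$. By Sard's theorem, applied to its smooth strata, it has a holomorphic section over some open set of smooth points. This gives $\tf$. Near a point $x$ of maximal rank, $\tf$ is a submersion onto a submanifold. Let $X_0$ be a linear section of $X$ which is smooth at $x$, with $T_xX_0$ complementary to $\ker d_x\tf$, and apply the inverse function theorem to $\tf|_{X_0}$.
\end{claimproof}

The map $Y\times G\to Y\times D$ given by $(y,g)\mapsto(y,g^{-1}y)$ is a real analytic fiber bundle with fiber $M$. Let $R$ be a connected component of the preimage of $Y\times D'$, that is, of
\[ \{(y,g)\in Y\times G: y\in gD'\}. \]
Then $R$ is a connected real analytic manifold which maps onto $Y\times D'$. At a point $(y,g)\in R$ put
\[ T=T_yD,\qquad A=T_yY,\qquad L=T_y(gD'). \]
If we identify $T_gG$ with $\operatorname{Lie}G$ by right translation, the tangent space of $R$ consists of the pairs $(v,\eta)\in A\times\operatorname{Lie}G$ with $v-\eta\cdot y\in L$. Hence the projection $p:R\to G$ has $\ker dp=A\cap L$, and it is a submersion wherever $A+L=T$. Since $p(R)\subseteq B$, \emph{it is enough to find one point of $R$ at which $A+L=T$.}

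For each family in the list (W) fix a lift $\tx$. By a \emph{branch} we mean a family in the list, together with a lift $\tz$ whose image contains $Y$ and a holomorphic section $\ell:Y\to D_1$ of $\tz$. By Lemma~\ref{lem:lifts}, such a $\tz$ is a trivial covering over $Y$. So there are countably many branches. Each defines, at each point of $R$, a subspace
\[ N=d\tz\bigl(\ker d_{\ell(y)}\tx\bigr)\subseteq T. \]
We have $\dim N=\dim S_1-\dim S_2$ and $\ker d_y(\tx\ell)=A\cap N$.

The spaces $A$, $L$ and $N$ form real analytic vector bundles on $R$. Choose $(y,g)\in R$ so that
\begin{itemize}
\item[(i)] $\dim(A\cap L)$ takes its least value on $R$ at $(y,g)$, and so do $\dim(A\cap N)$ and $\dim(L\cap N)$ for every branch;
\item[(ii)] for every family in the list and every lift $\tz$, if $y\in\tz(D_1)$ then $Y\subseteq\tz(D_1)$.
\end{itemize}
These countably many conditions each exclude a proper closed real analytic subset of $R$, so Baire's theorem provides such a point. We show that at this point some branch satisfies both \eqref{eq:AS} and \eqref{eq:PL}.

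\begin{claim}\label{claim:AS}
Some branch satisfies \eqref{eq:AS}.
\end{claim}

\begin{claimproof}
By (i), $p$ has constant rank near $(y,g)$. So near $y$ its fiber $Y\cap gD'$ is a real submanifold with tangent spaces $\ker dp$. These spaces are complex, so the submanifold is complex. Let $Z$ be a polydisc around $y$ in it. Then $\dim Z=\dim(A\cap L)$.

Let $W=\zeta\xi^{-1}\{b\}$ be a minimal weakly special subvariety containing $\pi(Z)$, with $(\zeta,\xi)$ in the list. Let $Z_X$ be the Zariski closure of $s(Z)$ in $X$, and $Z_D$ that of $Z$ in $\chD$. Applying (AS) to the map $z\mapsto(s(z),z)$ on $Z$, we get
\begin{equation}\label{eq:ASraw}
\dim Z_X+\dim Z_D\geq\dim W+\dim(A\cap L).
\end{equation}

We next pick the branch. The variety $Z_X$ is irreducible and lies in $X_0\cap f^{-1}(W)$. So if $Z^+$ is an irreducible component of $s^{-1}(Z_X)$ containing $Z$, then $\dim Z^+=\dim Z_X$ and $\pi(Z^+)\subseteq W$. Thus $Z^+$ is covered by the countably many sets $\tz(\tx^{-1}\{c\})$, where $\tz$ is a lift of $\zeta$ and $\pi_2(c)=b$. If $Y\not\subseteq\tz(D_1)$, then $\tz(D_1)$ meets $Z^+$ in a proper analytic subset, by (ii). Otherwise $Y\cap\tz(\tx^{-1}\{c\})$ is the union of the fibers $(\tx\ell)^{-1}\{c\}$ over the sections $\ell$ of $\tz$. An irreducible analytic set is not a countable union of proper analytic subsets. Hence there is a branch of the family $(\zeta,\xi)$ for which $\tx\ell$ takes a constant value $c$ on $Z^+$.

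For this branch $\dim W=\dim N$. The Zariski tangent space of $Z^+$ at $y$ lies in $\ker d_y(\tx\ell)$, so
\[ \dim Z_X\leq\dim(A\cap N). \]
Similarly, $\ell(Z)$ lies in an irreducible component $P$ of the locally closed algebraic set
\[ \{w\in\chD_1:\tx(w)=c,\ \tz(w)\in g\chD'\}, \]
and $d\tz$ embeds the Zariski tangent space of $P$ at $\ell(y)$ into $L\cap N$. Since $Z\subseteq\tz(P)$,
\[ \dim Z_D\leq\dim P\leq\dim(L\cap N). \]
Substituting in \eqref{eq:ASraw} gives \eqref{eq:AS}.
\end{claimproof}

\begin{claim}\label{claim:PL}
Every branch satisfies \eqref{eq:PL}.
\end{claim}

\begin{claimproof}
The special subvariety $\zeta(S_1)$ contains $\pi(Y)=f(U)$, and hence $f(X)$. So $\zeta$ is surjective, $\tz$ is a covering of $D$, and $\dim T/N=\dim S_2$. By (i), each term on the left of \eqref{eq:PL} takes its greatest value on $R$ at $(y,g)$.

The first term is therefore the generic rank of $\tx\ell$. The graph of $\pi_1\ell\tf:U\to S_1$ lies in an irreducible component $V$ of $X^\an\times_SS_1$, and both have dimension $\dim X$. So this rank is $\dim\xi(V)$.

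In the same way, the generic rank of $\tx$ on each connected component of $\tz^{-1}(D')$ is $\dim\xi(V')$ for some irreducible component $V'$ of $\zeta^{-1}(S')$. Choose $d\in D'$ such that $\tx$ attains these generic ranks at all the points above $d$; this excludes a null set. Choose $g'$ with $(y,g')\in R$ and $g'd=y$. We may multiply $g'$ on the right by any element of the identity component $M_d^\circ$ of the stabilizer of $d$. All orbits of $\psi(G_1)$ on the connected covering $G/M_d^\circ$ of $D$ are open, so $G=\psi(G_1)M_d^\circ$. We may thus take $g'=\psi(h)$ with $h\in G_1$. Now $h^{-1}$ permutes the fibers of $\tx$, carries $\tz^{-1}(g'D')$ to $\tz^{-1}(D')$, and carries $\ell(y)$ to a point above $d$. So at $(y,g')$ the second term equals $\dim\xi(V')$ for some $V'$, and at $(y,g)$ it is at least as large.

The inequality \eqref{eq:PL} now follows from Definition~\ref{def:PL}.
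\end{claimproof}

The sum of \eqref{eq:AS} and \eqref{eq:PL} is $\dim A+\dim L\geq\dim T+\dim(A\cap L)$. Thus $A+L=T$.
\end{proof}

\section{Applications and examples}
\label{sec:applications}

\subsection{Shimura varieties and period maps}

In \cite[Theorem 3.4]{ES} there is no genericity hypothesis on $X$, and persistent likelihood means that
\begin{equation}\label{eq:printed}
\dim\xi\zeta^{-1}f(X)+\dim\xi\zeta^{-1}(S')\geq\dim S_2
\end{equation}
for every family, whether or not $\zeta$ is surjective. This compares with our hypotheses as follows.

\begin{proposition}\label{prop:compare}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that no proper special subvariety of $S$ contains all the special points. If \eqref{eq:printed} holds for every family, then $f(X)$ lies in no proper special subvariety.
\item[(b)] Let $(\zeta,\xi)$ be a family with $\zeta$ surjective. Suppose that $\zeta$ is injective, or that $\tz$ carries the fibers of $\tx$ locally onto the orbits of a normal subgroup of $G$. Then for this family \eqref{eq:printed} is equivalent to the inequalities of Definition~\ref{def:PL}.
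\end{itemize}
\end{proposition}

\begin{proof}
For (a), take $S_1$ and $S_2$ to be points. Then \eqref{eq:printed} shows that $f(X)$ contains every special point.

For (b), note that $S_1$ and $S$ are irreducible and normal. If $\zeta$ is injective, it is an isomorphism of analytic spaces, and there is only one $V$ and one $V'$. In general $\zeta$ is open, so every $V$ dominates $X$ and every $V'$ dominates $S'$. The tangent spaces to the orbits of a normal subgroup form a $G$-invariant subbundle of $TD$, and $\dim\xi(V)$ is the generic rank of a local lift of $f$ modulo this subbundle. It is therefore independent of $V$, and equal to $\dim\xi\zeta^{-1}f(X)$. The same argument applies to $V'$.
\end{proof}

Both parts apply to Shimura varieties. They also apply to mixed Shimura varieties and to quotients of Mumford-Tate domains, presented as usual by their generic Mumford-Tate groups. Indeed, in these cases the special points lie in no proper closed analytic subset, a finite surjective morphism is a change of level, and the fibers of a quotient map come from a normal subgroup. Condition (W) holds by countability, and (AS) is the Ax-Schanuel theorem of \cite{MPT,BT,Chiu,GK}. So for these categories Theorem~\ref{thm:main} contains \cite[Theorem 3.4]{ES} as printed, and the statement in the abstract of \cite{ES}.

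Part (b) also applies to any category that is closed under fiber products of analytic spaces. There $S_1\times_SS_1$ is irreducible, so it equals its diagonal and $\zeta$ is injective.

\subsection{Varieties inside a proper special subvariety}

When $M$ is connected, for instance when $D$ is simply connected, the genericity of $X$ may be exchanged for a hypothesis on the translates of $D'$ (compare \cite[Remark 3.3]{ES}).

\begin{proposition}\label{prop:nongeneric}
Assume Convention~\ref{conv} and that $M$ is connected. Suppose that for all $g$ in a nonempty open subset of $G$ we have
\[ \dim\xi(V)+\dim\xi\zeta^{-1}\pi(gD')\geq\dim S_2 \]
for every family $(\zeta,\xi)$ and every irreducible component $V$ of $X^\an\times_SS_1$ of dimension $\dim X$. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Only Claim~\ref{claim:PL} needs a new proof. Fix a branch. As before, the first term of \eqref{eq:PL} is $\dim\xi(V)$ for one of these $V$. By (i), it suffices to find some point of $R$ at which $\dim T/(L+N)\leq\dim\xi(V)$.

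By Sard's theorem there is $g_0$ in the given open set such that $\tz$ is transverse to $\gamma g_0D'$ for all $\gamma\in\Gamma$. By hypothesis there are $\gamma$ and a point $w$ of the manifold $\tz^{-1}(\gamma g_0D')$ at which the restriction of $\tx$ has rank $r\geq\dim S_2-\dim\xi(V)$. Choose $h\in G_1$ with $hw=\ell(y)$. As $M$ is connected, $R$ is the whole incidence manifold, so it contains $(y,\psi(h)\gamma g_0)$. At this point $L+T_1=T$, where $T_1\supseteq N$ is the image of $d\tz$. Hence
\[ \dim T/(L+N)=\dim T_1/\bigl((L\cap T_1)+N\bigr)=\dim S_2-r\leq\dim\xi(V). \qedhere \]
\end{proof}

\subsection{Two counterexamples}

We work in $\RR_{\an,\exp}$. Let $E=\CC/\Lambda$ be an elliptic curve with $\operatorname{End}(E)=\ZZ$, so that the abelian subvarieties of $E^b$, and the quotients by them, are again powers of $E$. We use the following theorem of Ax \cite{Ax}. If $v:\Delta^k\to\CC^b$ is holomorphic, and $H$ is the smallest coset of an abelian subvariety of $E^b$ containing the image of $\exp v$, then $\trdeg_\CC\CC(v,\exp v)\geq\dim H+\rk(dv)$.

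Given a finite morphism $\iota:E^n\to S$ induced by an inclusion of groups, let $\sS_\iota$ be the following category. Its objects are the spaces $S^a\times E^b$. Each $E$-coordinate of a morphism is a homomorphism on the factor $E^b$ of the source. Each $S$-coordinate is either a projection to a factor $S$, or a homomorphism $E^b\to E^n$ followed by $\iota$.

This category is countable, and each object has the smooth finite cover $E^{na+b}$. Images and fiber products, formed from the connected groups as in \cite[Propositions 2.5 and 2.6]{ES}, arise from products by identifying or dropping factors $S$ and passing to abelian subvarieties. So $\sS_\iota$ satisfies every condition of \cite[Convention 3.1]{ES}, except possibly Ax-Schanuel.

\begin{example}[Genericity cannot be omitted]\label{ex:generic}
Let $D=\CC\times\Delta$ and $G=\CC\times\operatorname{PU}(1,1)$. Choose an injective character $\chi:\Lambda\to\operatorname{U}(1)$, and let $\Gamma\cong\Lambda$ act by $(z,t)\mapsto(z+\lambda,\chi(\lambda)t)$. Let $D'=\CC\times\{0\}$, an orbit of $\CC\times\operatorname{U}(1)$. We use this group to present $E$ as $\Gamma\backslash D'$. Let $\iota:E\to S$ be the inclusion, and take $\sS=\sS_\iota$, $X=E$, $f=\iota$ and $S'=\iota(E)$.

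Every definable holomorphic map $h$ from an irreducible variety to $S$ is constant or has image in $S'$. To see this we may assume that the variety is smooth. The function $|t|\circ h$ is bounded and plurisubharmonic, hence constant. So $t$ is constant on local lifts of $h$, and $h$ lands in one leaf $\pi(\CC\times\{t_0\})$. If $t_0\neq0$, then $h$ lifts to a holomorphic map to $\CC\times\{t_0\}$. The values of $t$ on the part of $\cF$ above the image of $h$ form a countable definable set, hence a finite one. As $\chi$ is injective, the lift is bounded, and so it is constant.

It follows that the Ax-Schanuel condition holds for all definable maps into all weakly special subvarieties $W$ of all objects. If $W$ projects onto a factor $S$, the preceding paragraph places the image of any polydisc in a smaller weakly special subvariety. If not, $W$ is a finite union of cosets in a power of $E$, and Ax's theorem applies.

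The inequality \eqref{eq:printed} holds for every family. If $\zeta$ is the identity, then $S_2$ is $S$ or a point, and $1+1\geq2$. For any other $\zeta$ we have $\zeta^{-1}f(X)=\zeta^{-1}(S')=S_1$. Thus every hypothesis of \cite[Theorem 3.4]{ES} is satisfied, and so is Definition~\ref{def:PL}. But $\pi^{-1}f(X)=D'$, and $gD'$ is disjoint from $D'$ unless $g\in\CC\times\operatorname{U}(1)$. So $B$ has empty interior.
\end{example}

\begin{example}[Components must be tested separately]\label{ex:components}
Let $D$ be the space of complex $2\times4$ matrices and $G=D\rtimes(\operatorname{U}(2)\times\operatorname{U}(4))$. Let $\Gamma$ be generated by $\Lambda^8$, the exchange of the two rows, and the exchange of the left and right halves. Let $\iota:E^8\to S$ be the quotient map and $\sS=\sS_\iota$. Ax's theorem gives the Ax-Schanuel condition. Let $D'$ consist of the matrices with right half zero. Let $C\subseteq E^4$ be a smooth irreducible curve lying in no proper coset, let $X=E^4\times C$ consist of the matrices with second row in $C$, and put $f=\iota|_X$. Then $f(X)$ lies in no proper weakly special subvariety.

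The inequality \eqref{eq:printed} holds whenever $\zeta$ is surjective. If $\zeta$ is the identity, it follows from $5+4\geq8$. Otherwise $\zeta$ is an isogeny followed by $\iota$. Each of $\zeta^{-1}f(X)$ and $\zeta^{-1}(S')$ then contains cosets of two abelian subvarieties which together generate $S_1$. So each term on the left of \eqref{eq:printed} is at least $\frac12\dim S_2$.

However, $\pi^{-1}f(X)$ is a countable union of manifolds, each of whose tangent spaces projects to a line in one of the two rows $\CC^4$. The tangent space of $gD'$ projects to a plane in either row. No intersection is transverse, so $B$ has measure zero by Sard's theorem.
\end{example}

\end{document}
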